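\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Simple crystallizations of blow-ups and of complex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A crystallization of a $4$-manifold is simple if its pseudotriangulation has only ten edges. Basak and Spreer showed that all connected sums of $\CP$, $S^2\times S^2$ and the K3 surface have simple crystallizations.

We prove that every closed simply connected PL $4$-manifold has a simple crystallization after finitely many blow-ups. In particular, a topological $4$-manifold can carry arbitrarily many PL structures with simple crystallizations.

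Without any blow-ups, we construct explicit simple crystallizations of the smooth hypersurfaces of $\mathbb{CP}^3$ of every degree. In degree four this gives a simple crystallization of the K3 surface by hand.
\end{abstract}

\noindent{\small{\em MSC 2020:} Primary 57Q15. Secondary 57K40, 57R65, 05C15.}

\section{Introduction}

A contracted pseudotriangulation of a closed PL $4$-manifold $\MM$ has five vertices and at least ten edges. If it has exactly ten, its dual $5$-colored graph is called a {\em simple crystallization} of $\MM$. The notion is due to Basak and Spreer \cite{BS}. A manifold with a simple crystallization is simply connected, and the graph has $6\beta_2(\MM)+2$ vertices, the smallest possible number.

Casali, Cristofori and Gagliardi \cite{CCG} showed that such a manifold has a handle decomposition without $1$- and $3$-handles and has regular genus $2\beta_2$. They also showed that a simply connected manifold has a simple crystallization if and only if its gem-complexity is $3\beta_2$. For a given $\beta_2$ there are only finitely many graphs of the required size, so infinitely many simply connected PL $4$-manifolds have no simple crystallization \cite{CC}.

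On the side of existence, Basak and Spreer found a simple crystallization of the K3 surface by a computer search. This gave simple crystallizations of all manifolds of {\em standard type}, that is, of all connected sums of $\CP$, $S^2\times S^2$ and K3 with either orientation. Among these is a pair of homeomorphic but not PL-homeomorphic manifolds. Later work extended the notion to other fundamental groups \cite{BC}. To our knowledge, however, no simple crystallization has been found for a manifold that is not of standard type.

\medskip
By a {\em blow-up} we always mean a connected sum with $\CPb$. We prove the following.
\begin{enumerate}[(i)]
\item For every closed oriented simply connected PL $4$-manifold $\MM$, the manifold $\MM\,\#\,k\,\CPb$ has a simple crystallization for all sufficiently large $k$ (Theorem~\ref{thm:blowup}).
\item Every smooth hypersurface $S_d\subset\mathbb{CP}^3$, and more generally every cyclic cover of $\CP$ branched along a smooth curve, has a simple crystallization (Theorem~\ref{thm:hyp}). The K3 surface is $S_4$, and the $S_d$ with $d\geq5$ are not of standard type.
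\item There are arbitrarily large families of homeomorphic, pairwise non-PL-homeomorphic $4$-manifolds with simple crystallizations (Corollary~\ref{cor:exotic}).
\end{enumerate}
It matters in (i) that only one orientation of $\CP$ is used. Sums with both orientations eventually make $\MM$ standard, whereas blow-ups retain its Seiberg--Witten invariants. The number of blow-ups needed cannot be bounded in terms of the homeomorphism type of $\MM$ (Corollary~\ref{cor:exotic}). We do not characterize the manifolds for which no blow-up is needed.

\medskip
The proof of (i) starts from a framed link. Casali \cite{Cas} showed how to pass from framed links to crystallizations, and the problem of obtaining simple ones in this way was raised in \cite{CCG}. In Section~\ref{sec:handle} we give a way of attaching a $2$-handle that creates no new edge. In Section~\ref{sec:blowup} we use blow-ups to bring a link into a position where this applies.

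The proof of (ii), in Section~\ref{sec:hyp}, is independent of these two sections. The idea of getting economical decompositions of $S_d$ from branched covers of curves in bridge position comes from the work of Lambert-Cole and Meier \cite{LM} and Zupan \cite{Zup} on trisections. We use a theorem of Zupan to identify the branch curve.

\section{Preliminaries}

We identify PL and smooth structures on $4$-manifolds. We refer to \cite{FGG} for crystallizations and to \cite{GS} for $4$-manifolds.

\subsection{Colored graphs}

Let $C=\{0,1,2,3,4\}$. A {\em $5$-colored graph} $\Gamma$ is here a connected bipartite multigraph with exactly one edge of each color in $C$ at each vertex. Its vertices are black and white. The complex $M(\Gamma)$ has one $4$-simplex with vertices colored by $C$ for each vertex of $\Gamma$. A $c$-colored edge glues the two facets opposite to the color $c$. The bipartition orients $M(\Gamma)$. We write $f_i$ for the number of $i$-faces of $M(\Gamma)$.

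For $D\subset C$, a {\em $D$-residue} is a component of the subgraph with colors in $D$. If $D=\{i,j\}$ we call it an {\em $\{i,j\}$-cycle}. The $D$-residues correspond to the faces of $M(\Gamma)$ with color set $C\setminus D$, and they represent the links of these faces. An {\em $ij$-edge} is an edge of $M(\Gamma)$, or of a vertex link, whose endpoints have colors $i$ and $j$.

If $|M(\Gamma)|$ is a PL manifold, $\Gamma$ is a {\em gem} of this manifold. A gem is a {\em crystallization} if $f_0=5$, and it is {\em simple} if moreover $f_1=10$. By the Dehn--Sommerville equations, a crystallization of $\MM$ satisfies
\begin{equation}\label{eq:DS}
f_4=2f_1+6\chi(\MM)-30 .
\end{equation}
We define the {\em defect} of a $5$-colored graph as $\delta=f_1-4f_0+10$.

\subsection{Dipoles}\label{ssec:dipoles}

An {\em $h$-dipole} is a pair of vertices which are joined by edges of $h$ colors, forming a set $D$, and which lie in different $(C\setminus D)$-residues. To {\em cancel} it, delete both vertices and weld the hanging edges of equal color. Cancelling or inserting a dipole does not change the manifold represented by a gem \cite{FG}. The effect on the $1$-skeleton of $M(\Gamma)$ is read off from the residues.
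\begin{itemize}
\item Cancelling a $1$-dipole of color $c$ identifies the $c$-colored vertices of its two simplices, and their $cj$-edges for each $j\neq c$.
\item Cancelling a $2$-dipole of colors $i,j$ identifies the $ij$-edges of its two simplices.
\item Inserting a $3$-dipole creates one edge.
\end{itemize}
No other vertices or edges are affected. In particular, consider a family of vertex-disjoint $1$-dipoles, or of vertex-disjoint $2$-dipoles. They can all be cancelled if, viewed as edges between the faces they identify, they form a forest.

A gem with $f_0>5$ has a $1$-dipole, and cancelling it preserves $\delta$. This gives the following.

\begin{lemma}\label{lem:defect}
A manifold with a gem of defect zero has a simple crystallization.
\end{lemma}

\subsection{Framed links}

The next lemma uses only standard Kirby calculus \cite[Chapter~5]{GS}. Recall that any crossing in a Kirby diagram can be changed by a blow-up. This adds a small $(-1)$-framed circle around the two strands and may alter their framings.

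\begin{lemma}\label{lem:link}
Let $\MM$ be a closed oriented simply connected PL $4$-manifold. After finitely many blow-ups, $\MM$ consists of a $0$-handle, $\ell\geq1$ $2$-handles and a $4$-handle, where the $\ell$-component attaching link has an $\ell$-bridge presentation.
\end{lemma}

\begin{proof}
Take a handle decomposition with one $0$-handle and one $4$-handle, and let $Y$ be the boundary of the union of the $0$- and $1$-handles. Suppose there is a $1$-handle, and let $K\subset Y$ be a knot meeting its belt sphere once. Blow up to obtain a $2$-handle attached along an unknot $U$. The other attaching circles normally generate $\pi_1(Y)$, so by sliding $U$ over them we can make it homotopic to $K$ in $Y$. Further blow-ups, which change crossings of $U$ with itself, make $U$ isotopic to $K$. Now $U$ cancels the $1$-handle.

This process creates no $1$- or $3$-handles. We use it to remove all $1$-handles, turn the decomposition upside down, and use it again. We are left with a framed link in $S^3$, which is nonempty after one more blow-up.

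Change crossings by blow-ups until the diagram of this link is ascending. Each of its components can then be placed so that the height above the plane of the diagram has one local maximum on it. The same holds for the new circles, which can be drawn in vertical planes. Raising all maxima and lowering all minima gives a bridge presentation with one bridge for each component.
\end{proof}

\subsection{Surfaces in the complex projective plane}

The genus one trisection of $\CP$ consists of three $4$-balls which meet pairwise in three solid tori with a common boundary torus $T$. Conversely, such a decomposition describes $\CP$, up to orientation, if the three meridians have pairwise intersection numbers $\pm1$ \cite{GK}.

A surface is in {\em bridge position} if it meets each solid torus in trivial arcs and each ball in trivial discs \cite{MZ}. Pushing the arcs into $T$ gives a shadow diagram. It is a {\em hexagonal lattice diagram} if the arcs meet only in their endpoints and tile $T$ by hexagons.

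\begin{theo}[Zupan \cite{Zup}]\label{thm:zupan}
Let $F\subset\CP$ be a connected oriented surface of positive genus which minimizes genus in its homology class. If $F$ has a hexagonal lattice diagram, then $F$ is isotopic to a smooth complex curve.
\end{theo}

By the theorem of Kronheimer and Mrowka \cite{KM}, the minimal genus in degree $d\geq1$ is $(d-1)(d-2)/2$.

\section{Attaching 2-handles without creating edges}\label{sec:handle}

In this section the five colors are named $p,p',q,q',z$.

\begin{defn}
A {\em ring} in a $5$-colored graph consists of edges $e_p,e_q,e_{p'},e_{q'}$ of the indicated colors such that $e_a$ and $e_b$ lie on a common $\{a,b\}$-cycle whenever $a\in\{p,p'\}$ and $b\in\{q,q'\}$. The ring is {\em trivial} if, in addition, $e_q$ and $e_{q'}$ lie on a common $\{q,q'\}$-cycle.
\end{defn}

The edges of a ring correspond to four triangles in the link of a vertex $v$ of color $z$. They form an annulus $R$, with the black ends of the four edges on one side. One boundary curve of $R$ consists of two $pp'$-edges and the other of two $qq'$-edges. The annulus is embedded, except that the two edges of a boundary curve may coincide. Its core is thus a framed knot. For a trivial ring the two $pp'$-edges coincide, so the core bounds a disc in the image of $R$ and is a $0$-framed unknot.

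Let $W$ be the graph with vertices $w_1,\dots,w_6$ and the following edges.
\begin{center}
\begin{tabular}{|c|c|}
\hline
colors & edges\\
\hline\hline
$p$ and $p'$ & $w_1w_2,\ w_3w_4,\ w_5w_6$\\
$q$ and $q'$ & $w_2w_3,\ w_4w_5,\ w_6w_1$\\
$z$ & $w_1w_6,\ w_2w_5,\ w_3w_4$\\
\hline
\end{tabular}
\end{center}
It arises from the $2$-vertex graph by inserting the $3$-dipoles $w_3w_4$ and $w_1w_6$, so it is a gem of $S^4$. It contains the ring
\[
e'_p=w_3w_4,\qquad e'_q=w_4w_5,\qquad e'_{p'}=w_5w_6,\qquad e'_{q'}=w_6w_1 .
\]
To {\em twist} a graph $\Gamma$ along a ring, do the following for each $c\neq z$: delete $e_c$ and $e'_c$, and join the black end of each to the white end of the other by an edge of color $c$. There are two twists, according to whether $w_1$ is declared black or white.

\begin{lemma}\label{lem:twist}
Let $\Gamma$ contain a ring in the link of $v$. Suppose this link is a $3$-manifold and all other vertex links are $3$-spheres. Let $\Gamma'$ be a twist of $\Gamma$ along the ring. Let $X$ and $X'$ be obtained from $|M(\Gamma)|$ and $|M(\Gamma')|$ by removing a small open neighborhood of $v$.
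\begin{enumerate}[{\rm(a)}]
\item For $|D|\geq3$, inclusion of vertex sets gives a bijection between the $D$-residues of $\Gamma$ and of $\Gamma'$. In particular, $\delta(\Gamma')=\delta(\Gamma)$.
\item If $e_p$ and $e_{p'}$ lie in different $\{p,p',z\}$-residues, then $w_2w_3$ is a $2$-dipole of $\Gamma'$ joining these residues.
\item $X'$ is obtained from $X$ by attaching a $2$-handle along the core of $R$. Its framing relative to $R$ is $+1$ for one twist and $-1$ for the other.
\end{enumerate}
In particular, if $\Gamma$ is a gem of $\MM$ and the ring is trivial, then one of the two twists is a gem of $\MM\,\#\,\CPb$.
\end{lemma}

\begin{proof}
The $\{p,p',z\}$-residues of $W$ are $\{w_3,w_4\}$ and $\{w_1,w_2,w_5,w_6\}$. Its $\{q,q',z\}$-residues are $\{w_1,w_6\}$ and $\{w_2,w_3,w_4,w_5\}$. Each of these contains exactly one edge of the ring. For every other $D$ with $|D|\geq3$, the graph $W$ has one $D$-residue, and the edges $e_c$ with $c\in D$ lie in one $D$-residue of $\Gamma$. All these residues of $W$ remain connected when the edges of the ring are deleted. This proves (a) and (b).

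For (c), let $Q=v*R$ be the complex of the four tetrahedra given by the ring. Its interior faces are these tetrahedra and the four triangles between consecutive ones. They have distinct color sets, so the interior of $Q$ is embedded in $|M(\Gamma)|$. The twist cuts both $|M(\Gamma)|$ and $|M(W)|$ along $Q$ and glues them crosswise.

Let $\Pi$ be $Q\times[0,1]$ with each interval over the boundary of $Q$ collapsed to a point. We claim that cutting along $Q$ and inserting $\Pi$ does not change $|M(\Gamma)|$. For an interior triangle $\tau$, let $\varphi_\tau$ be the minimum of the three barycentric coordinates belonging to $\tau$. Then $\Pi$ is the region under the graph of $\sum_\tau\varphi_\tau$. It is a stack of four $4$-balls, one for each $\tau$, and inserting one of them amounts to inserting a $3$-dipole. This proves the claim. The homeomorphism can be taken to be the identity outside a thin wedge on a prescribed side of $Q$.

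Now remove the neighborhood of $v$ everywhere. The two copies of $Q$ in $\partial\Pi$ become a solid torus $V$. The space $\Pi$ becomes a collar on $V$ pinched along $\partial V$, whose other end is a thickening of $R$ in $\partial X$.

By the list of residues above, $Q$ is embedded in $M(W)$. Hence cutting the punctured sphere $|M(W)|$ along $Q$ gives a $4$-ball $B$, in whose boundary $V$ is a regular neighborhood of the annulus of the ring of $W$. This annulus is a Hopf band. Indeed, cancelling the dipole $w_2w_3$ in the $\{p,p',q,q'\}$-residue of $W$ gives the join of two bigons, and the annulus becomes an annulus bounded by these bigons.

So $V$ is unknotted in $\partial B$. Therefore $B$ is, relative to $V$, the pinched collar with one $2$-handle attached along the core of its other end. The handle has the Seifert framing, which differs from that of the Hopf band by $\pm1$. Passing from $X$ to $X'$ replaces $\Pi$ by $B$, and so attaches this handle. Exchanging black and white in $W$ reverses its orientation and changes the sign.
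\end{proof}

\section{Simple crystallizations of blow-ups of simply connected PL 4-manifolds}\label{sec:blowup}

\begin{theo}\label{thm:blowup}
Let $\MM$ be a closed oriented simply connected PL $4$-manifold. Then there is a $k_0$ such that $\MM\,\#\,k\,\CPb$ has a simple crystallization for all $k\geq k_0$.
\end{theo}

We will realize the link of Lemma~\ref{lem:link} by rings in a gem of $k\,\CPb$ of defect zero, and then twist along these rings.

\subsection{Marked gems}

A {\em marked gem} is a gem with a chosen $\{2,3\}$-cycle $A$ and $2\ell$ marked vertices on $A$, such that each $\{0,1\}$-cycle contains either two marked vertices or none. Two marked vertices on the same $\{0,1\}$-cycle are {\em partners}.

Let $Y\cong S^3$ be the vertex link represented by the $\{0,1,2,3\}$-residue containing $A$. This residue is the $1$-skeleton of the dual cell decomposition of $Y$, in which every bicolored cycle bounds a disc. The discs with one color in $\{0,1\}$ and one in $\{2,3\}$ form a Heegaard surface $\Sigma$. The discs of the $\{0,1\}$-cycles lie on one side of $\Sigma$, and those of the $\{2,3\}$-cycles on the other.

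Thicken the disc of $A$ to a ball meeting $\Sigma$ in a neighborhood of $A$. Join each pair of partners by a chord in the disc of their $\{0,1\}$-cycle. These chords form a tangle in the complement of the ball, with endpoints on the equator $A$. We call it the {\em tangle} of the marked gem.

Suppose that the marked vertices are $t_1,t_1',\dots,t_\ell,t'_\ell$ in cyclic order, with $t_i$ and $t_i'$ partners. Then disjoint chords $t_it_i'$ in the disc of $A$ close the tangle up to an $\ell$-component link, the {\em link} of the marked gem. We frame it as follows. In each of the tetrahedra $t_i,t'_i$ of $Y$ take a square bounded by the edges $01,13,32,20$. The two squares share their $01$-edges and their $23$-edges, so they form an annulus along the $i$-th component. Its framing is the linking number of the $1$-cycle formed by the two $02$-edges with the $1$-cycle formed by the two $13$-edges.

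Pushing the squares into the boundaries of the tetrahedra shows that this is the annulus of a ring with $\{p,p'\}=\{0,2\}$, $\{q,q'\}=\{1,3\}$ and $z=4$. The ring consists of
\begin{equation}\label{eq:ring}
\text{the edges of colors $1,2$ at $t_i$ and the edges of colors $0,3$ at $t_i'$.}
\end{equation}

\subsection{Half twists}

\begin{lemma}\label{lem:zigzag}
Let $\Gamma$ be a marked gem of $\MM$. Each of the following changes is realized by a marked gem of some $\MM\,\#\,k\,\CPb$ with the same defect as $\Gamma$.
\begin{enumerate}[{\rm(a)}]
\item Adding to the tangle a half twist, of either sign, along an arc of $A$ between two consecutive marked vertices.
\item Changing the framing of one component by $+1$ or by $-1$, when the link of $\Gamma$ is defined.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_m$ be a path on $A$, preceded on $A$ by $s_0$. Let $c_1$ be the color of the edge $s_0s_1$, and let $c_1,c_2,\dots$ alternate between $2$ and $3$. We modify $\Gamma$ in two steps.

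\smallskip
\noindent{\bf Step 1: a zigzag.}
For each $k$, subdivide the $1$-colored edge at $s_k$ by new vertices $x_k,y_k$, so that $s_kx_k$ has color $1$, $x_ky_k$ has color $0$, and the remaining part has color $1$. Join $x_k$ and $y_k$ also by an edge of color $4$. Replace the edge $s_0s_1$ by the path
\[
s_0,\ y_1,\dots,y_m,\ x_m,\dots,x_1,\ s_1
\]
with alternating colors $2$ and $3$. If $s_k$ is marked, move the mark to $x_k$.

This is the successive insertion of the $3$-dipoles $x_ky_k$ with colors $0,4,c_{k+1}$, for $k=1,\dots,m$. So the manifold is unchanged and the defect increases by $m$. The $\{0,4,c_{k+1}\}$-residue $P_k$ of $x_k$ has vertex set $\{x_k,y_k,x_{k+1},y_{k+1}\}$ for $k<m$, and $\{x_m,y_m\}$ for $k=m$.

\smallskip
\noindent{\bf Step 2: removing the defect.}
For $k=1,\dots,m$ in turn we merge $P_k$ with the $\{0,4,c_{k+1}\}$-residue of $s_k$. We use an edge $g_k$ of color $c_k$ which lies on each of the following:
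\begin{equation}\label{eq:inv}
\begin{gathered}
\text{the $\{0,c_k\}$-cycle through $s_k$,}\qquad
\text{the $\{1,c_k\}$-cycle through $s_k$,}\\
\text{the $\{4,c_k\}$-cycle through $x_k$.}
\end{gathered}
\end{equation}
For $k=1$ take the $c_1$-colored edge $s_1x_1$.

Given $g_k$, put $(p,p',q,q',z)=(0,4,c_k,1,c_{k+1})$. By \eqref{eq:inv}, the edges of colors $0$ and $1$ at $s_k$, the edge of color $4$ at $x_k$, and $g_k$ form a trivial ring. Twist along it so as to blow up the manifold. The earlier merges did not involve $P_k$, so $x_k$ and $s_k$ still lie in different $\{0,4,z\}$-residues. By Lemma~\ref{lem:twist}(b) we can cancel $w_2w_3$. This merges the two residues and lowers the defect by one.

Let $g_{k+1}$ be the $z$-colored edge $w_1w_6$. The $\{0,z\}$-cycle through $s_k$ has been lengthened by the path $w_4w_5w_6w_1$, the $\{1,z\}$-cycle through $s_k$ by $w_6w_1$, and the $\{4,z\}$-cycle through $x_k$ by $w_5w_4w_1w_6$. All three contain $g_{k+1}$. Since $s_ks_{k+1}$ and $x_kx_{k+1}$ are edges of color $z$, condition \eqref{eq:inv} holds for $k+1$. After $m$ blow-ups the defect is back at its original value.

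\smallskip
\noindent{\bf Step 2 preserves the tangle and the framed link.}
A merge only lengthens $A$. It cuts the unmarked vertex $s_k$ off its $\{0,1\}$-cycle and keeps the other vertices of that cycle together. So we still have a marked gem.

The sphere $Y$ is cut along the disc formed by the three triangles $e_0,e_1,g_k$ of the ring, and a $3$-ball is inserted. Indeed, the corresponding disc in the link of the $4$-colored vertex of $M(W)$ is embedded, also after $w_2w_3$ is cancelled. The interior edges of the disc are a $1z$-edge and the $23$-edge of $s_k$. At the latter, the disc consists of two faces of the tetrahedron $s_k$. The strands, with narrow strips of their framing annuli, can be placed inside the marked tetrahedra so that they meet the $2$-skeleton only in $01$- and $23$-edges. The inserted ball can then be absorbed into a thin wedge on the side of $s_k$, away from them.

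\smallskip
\noindent{\bf Proof of (a).}
Let $s_1$ and $s_m$ be the two marked vertices. On $\Sigma$, Step 1 pushes a finger of the curve $A$ alongside the path $s_1\dots s_m$ and leaves the $\{0,1\}$-cycles in place. The new curve contains a zigzag with three parallel strokes, through the $s_k$, the $x_k$ and the $y_k$. The two endpoints of the tangle slide sideways onto the middle stroke.

The isotopy that straightens the zigzag turns the middle stroke through the angle $\pi$. Thus the tangle acquires a half twist. Exchanging the colors $0$ and $1$ in the construction puts the finger on the other side of $A$ and gives the opposite half twist.

\smallskip
\noindent{\bf Proof of (b).}
Take $m=1$ with $s_1$ marked. We may choose $c_1=2$ or $c_1=3$, and in both cases the unframed link is unchanged.

If $c_1=2$, the tetrahedra $s_1$ and $x_1$ share their $02$-edge and their $13$-edge, so the framing is unchanged. If $c_1=3$, they share their $02$-edge, which lies in no other tetrahedron, and their two $13$-edges form a meridian of it. So the framing changes by $\pm1$, with opposite signs for $s_1$ black and $s_1$ white. In both cases the mark passes from a black to a white vertex or conversely. Hence the move with $c_1=3$, preceded if necessary by the move with $c_1=2$, gives either sign.
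\end{proof}

\subsection{Proof of Theorem \ref{thm:blowup}}

Let $\MM'$ be the blown-up manifold given by Lemma~\ref{lem:link}, and let $L$ be its framed link, with $\ell$ components and $\ell$ bridges.

Start with the graph on $t_1,t_1',\dots,t_\ell,t_\ell'$ in which $t_i$ is joined to $t_i'$ by the colors $0,1,2,4$, and $t_i'$ to $t_{i+1}$ by the color $3$, with indices modulo $\ell$. It is a gem of $S^4$ with $f_0=\ell+4$ and $f_1=4\ell+6$, so its defect is zero. Marking all its vertices gives the trivial tangle.

Every $\ell$-bridge link is the closure of a tangle obtained from this one by half twists of consecutive endpoints. Since $L$ has $\ell$ components, each closing chord joins the two ends of one strand. By Lemma~\ref{lem:zigzag} there is therefore a marked gem of some $k\,\CPb$, of defect zero, whose link is $L$ with all framings increased by one.

Twist along the rings \eqref{eq:ring} one after another, each time with relative framing $-1$. The two edges cut on $A$ do not separate the marked vertices that are still to be used. So the remaining rings survive, and their framed cores lie on one side of the annulus being twisted, where the homeomorphism of Lemma~\ref{lem:twist} can be taken to be the identity.

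By Lemma~\ref{lem:twist}, the final graph has defect zero. The complement of a neighborhood of its $4$-colored vertex is the punctured $k\,\CPb$ with $2$-handles attached along $L$. This is the punctured $\MM'\,\#\,k\,\CPb$, whose boundary is $S^3$. So the graph is a gem of $\MM'\,\#\,k\,\CPb$, which has a simple crystallization by Lemma~\ref{lem:defect}.

All further blow-ups have simple crystallizations too, because $\CPb$ has one and the property is preserved by connected sums \cite{BS}. \qed

\section{Simple crystallizations of complex hypersurfaces}\label{sec:hyp}

For $r\mid d$, let $S_{d,r}$ be the $r$-fold cyclic cover of $\CP$ branched along a smooth curve of degree $d$. The smooth hypersurface of degree $d$ in $\mathbb{CP}^3$ is $S_d=S_{d,d}$.

\begin{theo}\label{thm:hyp}
For all $d\geq1$ and $r\mid d$, the manifold $S_{d,r}$ has a simple crystallization. It has $6(r-1)(d^2-3d+3)+8$ vertices.
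\end{theo}

If $r=1$ or $d\leq3$ the manifold is of standard type and the theorem follows from \cite{BS}. So let $d\geq4$, and put
\[
n=d-1,\qquad m=d-2,\qquad N=mn+1=d^2-3d+3 .
\]
The branch curve has Euler characteristic $3-N$, so $\chi(S_{d,r})=(r-1)N+3$. We first construct a gem of $S_{d,r}$, and then cancel dipoles. The index $i$ is always taken modulo $3$.

\subsection{A gem built from hexagons}

Let $u_0,u_1,u_2$ be unit vectors in the plane with sum zero, and put
\[
e_i=u_{i+1}-u_{i+2},\qquad \mu_i=ne_i+e_{i+1}.
\]
Tile the plane by the hexagons with centers $g\in\ZZ e_0+\ZZ e_1$ and vertices $g\pm u_i$. The vertices $g+u_i$ get color $3$ and the vertices $g-u_i$ get color $4$. An edge has {\em type $i$} if it is perpendicular to $e_i$.

The $\mu_i$ have sum zero. Let $T$ be the quotient of the plane by the lattice they span, and let $H\subset T$ be the $1$-skeleton of the tiling. The hexagons of $T$ form the group $\ZZ/N$, with $e_0=1$, $e_1=-n$ and $e_2=m$. In particular $me_i=e_{i+2}$ in $T$. Each $e_i$ generates this group, so the edges of $H$ that are not of type $i$ form a single cycle $Z_i$.

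Let $\alpha_i$ be the cycle of length $2n$ in $H$ which follows $Z_i$ through
\[
u_{i+2},\ \ -u_i,\ \ e_i+u_{i+2},\ \ e_i-u_i,\ \ \dots,\ \ me_i+u_{i+2},\ \ me_i-u_i
\]
and is closed by an edge of type $i$. Its homology class is $\mu_i$.

Let $G_r$ be the abelian group generated by $E_0,E_1,E_2$ subject to
\[
nE_i+E_{i+1}=0\quad(i=0,1,2),\qquad rt=0,\qquad\text{where } t=E_0+E_1+E_2 .
\]
The first three relations imply $dt=0$ and define a cyclic group of order $n^3+1=dN$, generated by each $E_i$. The map $E_i\mapsto e_i$ identifies $G_1$ with $\ZZ/N$. Hence $t$ has order $r$ in $G_r$, and $|G_r|=rN$.

Define a $5$-colored graph $\Lambda_r$ with black vertices $b_i(g)$ and white vertices $w_i(g)$, for $g\in G_r$, by joining $b_i(g)$ to
\[
\begin{array}{ll}
w_{i+1}(g) & \text{by the color } 3,\\
w_{i+2}(g) & \text{by the color } 4,\\
w_i(g+E_i-t) & \text{by the color } i,\\
w_i(g+E_i) & \text{by the two colors in } \{0,1,2\}\setminus\{i\}.
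\end{array}
\]
The six vertices belonging to $g$ form a $\{3,4\}$-cycle, the {\em hexagon $g$}. We view $b_i(g)$ and $w_i(g)$ as its sides facing $e_i$ and $-e_i$.

For $c\in\{0,1,2\}$, the $c$-colored edges glue the hexagons along their sides into a connected surface $T_c$. Going around a vertex changes $g$ by $\pm(E_0+E_1+E_2-t)=0$, so $T_c$ is an unbranched $r$-fold cover of $T$. Since $nE_i+E_{i+1}=0$, the cycle $\alpha_i$ has $r$ disjoint closed lifts to $T_c$ for $c=i+2$.

To {\em cap} such a lift, cut $T_c$ along it and glue a $2n$-gon to each bank. In the graph this adds two $\{3,4\}$-cycles of length $2n$, the {\em polygons}. They are attached to the two banks by the color $c$, and their corresponding vertices are joined to each other by both colors in $\{0,1,2\}\setminus\{c\}$. The two polygons together give one new vertex $c'$ of color $c$ in the complex.

Let $\Gamma_r$ be obtained from $\Lambda_r$ by capping one lift of each $\alpha_i$. It has $6rN+12n$ vertices.

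\begin{prop}\label{prop:gem}
For any choice of the lifts, $\Gamma_r$ is a gem of $S_{d,r}$.
\end{prop}

\begin{proof}
Write $\{c,j,k\}=\{0,1,2\}$, and denote the vertices of these colors in $M(\Lambda_r)$ also by $c,j,k$. Subdivide each simplex at the barycenter of its $012$-triangle. This exhibits $|M(\Lambda_r)|$ as three joins $T_c*[j,k]$ glued along their boundaries $T_c*\{j,k\}$.

Capping one or more lifts in $T_c$ replaces $T_c*[j,k]$ by a suspension $V_c*\{j,k\}$. Here $V_c$ consists of $T_c$, a disc for each capped lift, and the cones over the resulting $2$-spheres. Thus $V_c$ is the solid torus with boundary $T_c$ in which the lifts are meridians. In particular, the resulting space does not depend on which lifts, or how many, are capped.

\smallskip
\noindent{\bf The case $r=1$.}
Here $|M(\Gamma_1)|$ is the union of the three cones $j*(V_c\cup_T V_k)$. Any two of the $\mu_i$ form a basis of $H_1(T)$. So the cones are $4$-balls, and they form the genus one trisection of $\CP$.

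The triangles of the three discs $j*Z_j$ form a closed connected surface $F$. It is orientable because $H$ is bipartite. Its Euler characteristic is $2N-3N+3$, so its genus is $(d-1)(d-2)/2$. The curve $Z_j$ has class $Ne_j$, whose intersection number with the meridian $\mu_j$ of $V_{j+2}$ is $\pm1$. So $Z_j$ is unknotted in $V_c\cup V_k$, and its cone is a trivial disc.

Near $T$ the trisection is the product of $T$ with three sectors of a plane, and $F$ is the union of the products of $Z_j$ with the bisector of the $j$-th sector. Apply a small shear $(x,y)\mapsto(x,y+\varphi(x))$, where $\varphi$ vanishes at the vertices of $H$ and points into $V_c$ along the interior of each edge of type $c$. This puts $F$ in bridge position with shadow diagram $H$, the arcs in $V_c$ being the edges of type $c$.

\smallskip
\noindent{\bf The covering.}
For general $r$, cap all lifts. The group $\langle t\rangle$ acts freely on the resulting connected graph, with quotient $\Gamma_1$. All bicolored cycles of $\Gamma_1$ lift to cycles of the same length, except those dual to the triangles of $F$, which have monodromy $\pm t$. Hence $|M(\Gamma_r)|$ is the $r$-fold cyclic cover of $\CP$ branched along $F$. The case $r=d$ shows that $d$ divides the degree of $F$.

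\smallskip
\noindent{\bf The degree of $F$.}
Consider the plane triangle with vertices $0$, $de_0$ and $d(e_0+e_1)$. Starting at $e_0$, its boundary splits into three paths, each made of $n$ steps $e_i$ and one step $e_{i+1}$. In $T$ such a path is a loop of class $\mu_i$ which avoids the edges of type $i+2$. It therefore bounds a singular disc in $V_{i+2}\setminus F$.

The triangle and these three discs form a $2$-cycle. It meets $F$ in the vertices of the tiling inside the triangle, with signs given by their colors. There are $d(d+1)/2$ of one color and $d(d-1)/2$ of the other, so the intersection number is $\pm d$. Hence the degree of $F$ divides $d$.

Thus $F$, suitably oriented, has degree $d$ and minimal genus. By Theorem~\ref{thm:zupan} it is isotopic to a smooth curve of degree $d$.
\end{proof}

The vertices of colors $3$ and $4$ of $M(\Gamma_r)$, together with the $34$-edges, form a copy of $H$, because all vertices of $\Gamma_r$ over one edge of $H$ lie in one $\{0,1,2\}$-residue. There are two vertices $c,c'$ of each color $c\in\{0,1,2\}$.

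\subsection{Two spanning trees}

From now on $r\geq2$. The edges of $\Gamma_r$ within a hexagon $g$ correspond to its corners, and we name them accordingly.
\begin{itemize}
\item The {\em corner} $3_i(g)$ is the $3$-colored edge between the two sides meeting at $g-u_i$. We say that it {\em joins} their other endpoints $g+u_{i+1}$ and $g+u_{i+2}$.
\item The corner $4_i(g)$ is the $4$-colored edge between the two sides meeting at $g+u_i$. It joins $g-u_{i+1}$ and $g-u_{i+2}$.
\end{itemize}
Cancelling a corner as a $1$-dipole identifies the two vertices of $H$ that it joins. Two corners of a hexagon are disjoint if they have the same color or the same index.

Put $[a,b,c]=au_0+(b+1)u_1+(c-m)u_2\in T$, and
\[
\Delta_s=\{[a,b,c]\ :\ a,b,c\in\ZZ_{\geq0},\ a+b+c=s\}.
\]
Then $\Delta_{m-1}$ is a triangle of hexagons. Its vertices of color $3$ form $\Delta_m$, and its interior vertices of color $4$ form $\Delta_{m-2}$. Its three sides consist of the hexagons
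\[
je_0=[0,j-1,m-j],\qquad je_1=[m-j,0,j-1],\qquad je_2=[j-1,m-j,0]
\]
for $1\leq j\leq m$. The three extreme points of $\Delta_m$ are $[0,m,0]=u_0$, $[0,0,m]=u_1$ and $[m,0,0]=u_2$.

The nonzero elements of $\ZZ/N$ are $an+b+1$ with $0\leq a<m$ and $0\leq b\leq m$. Those with $a+b<m$ form $\Delta_{m-1}$, and the others form $-\Delta_{m-1}$. So $T$ is tiled by $\Delta_{m-1}$, $-\Delta_{m-1}$ and the hexagon $0$.

Every vertex of color $3$ has the form $g+u_0$ and lies in $\Delta_m\cup(-\Delta_{m-2})$. This is immediate unless $g=-je_0$ with $1\leq j\leq m$, and then $g+u_0=(n-j)e_0+u_2\in\Delta_m$. By symmetry, every vertex of color $4$ lies in $(-\Delta_m)\cup\Delta_{m-2}$.

We select $2N-2$ corners in $T$ according to the following tables. The first lists the hexagons $g=[a,b,c]\in\Delta_{m-1}\setminus\{e_0,e_1,e_2\}$ and their negatives.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
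$g=[a,b,c]$ & corners of $g$ & corners of $-g$\\
\hline\hline
$b,c\geq1$ & $3_0,\ 4_0$ & $4_0,\ 3_0$\\
$b=0$ and $a,c\geq1$ & $3_0,\ 3_1$ & $4_0,\ 4_1$\\
$c=0$ and $a,b\geq1$ & $3_2,\ 4_2$ & $4_2,\ 3_2$\\
\hline
\end{tabular}

\medskip
\begin{tabular}{|l||c|c|c|c|c|c|c|}
\hline
hexagon & $0$ & $e_0$ & $e_1$ & $e_2$ & $-e_0$ & $-e_1$ & $-e_2$\\
\hline
corners & $3_1,3_2$ & $3_0,4_0$ & $3_1,4_1$ & $3_2$ & $4_0$ & $4_1,3_1$ & $4_2,4_0$\\
\hline
\end{tabular}
\end{center}
Every hexagon other than $e_2$ and $-e_0$ has two selected corners, and they are disjoint.

\begin{lemma}\label{lem:trees}
The selected corners of color $3$ form a spanning tree on the $N$ vertices of color $3$. The same holds for color $4$.
\end{lemma}

\begin{proof}
There are $2N-2$ corners in all, so it suffices to show that both graphs are connected.

If $a,b,c\geq1$, the corner $3_0([a,b-1,c])$ joins $[a,b,c]\in\Delta_m$ to $[a,b-1,c+1]$. So every vertex of $\Delta_m$ is connected to the boundary of $\Delta_m$. The corners $3_i(je_i)$ with $1\leq j<m$ connect each boundary vertex to one of $u_0,u_1,u_2$. In particular they connect $[0,m-1,1]$ to $u_1$.

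Now let $[a,b,c]\in\Delta_{m-2}$. If $c\geq1$, the corner $4_0([a,b+1,c])$ joins it to $[a,b+1,c-1]$. If $c=0$ and $a\geq1$, the corner $4_2([a,b+1,0])$ joins it to $[a-1,b+1,0]$. So $\Delta_{m-2}$ is connected.

The negatives of all corners used so far are selected as well, so the corresponding statements hold for $-\Delta_m$ and $-\Delta_{m-2}$.

In color $3$, the corners $3_1(0)$ and $3_2(0)$ connect $u_0,u_1,u_2$, and $3_1(-e_1)$ joins $u_0$ to $-\Delta_{m-2}$. In color $4$, the corners $4_0(e_0)$ and $4_1(e_1)$ join $-u_2$ and $-u_0$ to $\Delta_{m-2}$. Finally, $4_0(-e_2)$ joins $-u_0$ to $-[0,m-1,1]$, which is connected to $-u_1$.
\end{proof}

\begin{lemma}\label{lem:indep}
The cycles $\alpha_0,\alpha_1,\alpha_2$ and the boundaries of the $N-2$ hexagons other than $e_2$ and $-e_0$ are linearly independent in $H_1(H;\mathbb{Q})$.
\end{lemma}

\begin{proof}
The boundary of the union of the hexagons in $\Delta_{m-1}$ consists of three paths. The $i$-th runs along $Z_i$ from $e_i+u_{i+2}=u_{i+1}$ to $ne_i+u_{i+2}=u_i$. As a chain, $\alpha_i$ is this path plus the path $u_i,-u_{i+1},u_{i+2},-u_i,u_{i+1}$ around the hexagon $0$. Hence $\alpha_0+\alpha_1+\alpha_2$ bounds a $2$-chain with coefficients $\pm1$ on $\Delta_{m-1}$, $\pm2$ on the hexagon $0$, and $0$ on $-\Delta_{m-1}$.

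Consider a linear relation among the given cycles. Its image in $H_1(T;\mathbb{Q})$ shows that the three $\alpha_i$ have the same coefficient $\lambda$. The relation then gives a $2$-cycle of $T$ with coefficient $\pm\lambda$ on $e_2$ and $0$ on $-e_0$. All coefficients of a $2$-cycle of $T$ are equal, so the relation is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hyp}}

A lift of $\alpha_i$ to $T_{i+2}$ is specified by an element $\tau_i\in\langle t\rangle$. It runs along the $2m$ corners
\begin{equation}\label{eq:bank}
3_i(\tau_i+jE_i)\quad(0\leq j<m),\qquad\qquad 4_i(\tau_i-jE_i)\quad(1\leq j\leq m).
\end{equation}
Those of color $3$ lie on one bank and those of color $4$ on the other. Each of them, together with the facing corner of a polygon, forms a bicolored $4$-cycle of $\Gamma_r$, which we call a {\em square}. The $6m$ squares are pairwise disjoint, since no hexagon or polygon carries such corners of both colors.

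Choose $\tau_0=-t$ and $\tau_1=\tau_2=0$. Note that $-mE_i=t-E_{i+2}$. We call the corners
\[
3_0(-t),\qquad 4_1(t-E_0),\qquad 4_2(t-E_1)
\]
and their squares {\em exceptional}. There is one for each $\alpha_i$.

All other corners in \eqref{eq:bank} lie over selected corners. Only two hexagons of $T$ lie under more than one of them, namely $0$ and $-e_2$. The corners concerned are $3_1(0),3_2(0)$ and $4_2(-E_2),4_0(-E_2)$, so in both cases they lie in the same lift. We can therefore choose one lift of each hexagon of $T$ such that the lifted selected corners include all non-exceptional corners in \eqref{eq:bank}.

Since $t\neq0$, the hexagons $-t$ and $t-E_1$ are not among the chosen lifts. The hexagon $t-E_0$ lies over $-e_0$, whose only selected corner is $4_0$. So the exceptional squares are disjoint from the lifted corners, and from the $N-2$ chosen hexagons that carry two of them.

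We now cancel dipoles in three rounds, using the forest criterion of Section~\ref{ssec:dipoles}.

\smallskip
\noindent{\bf Round 1.}
Cancel the $2N-2$ lifted corners. In the exceptional square of $\alpha_i$, cancel also one edge of color $c=i+2$, which identifies $c$ with $c'$. By Lemma~\ref{lem:trees} these $2N+1$ cancellations of $1$-dipoles are possible, and the result is a crystallization. Each square has become a double edge, and so has each of the $N-2$ hexagons with two cancelled corners.

\smallskip
\noindent{\bf Round 2.}
Cancel the $6m$ double edges coming from the squares. To see that they form a forest, fix $i$, put $c=i+2$, and consider the $m$ double edges with colors $c,3$.

Before Round 1 there were $m+1$ edges from $c'$ to vertices of color $3$, linearly ordered along $\alpha_i$. Each square belongs to one consecutive pair. Round 1 identified just one of these edges with an edge at $c$, so they are still distinct. A non-exceptional double edge joins the two members of its pair. If there is an exceptional one, then one member of its pair is the edge identified in Round 1, and the double edge joins the other member to an edge at $c$. In either case no cycle is formed. The same argument applies to the colors $c,4$.

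For each $i$, one of the two polygons does not meet the exceptional square. It has now lost $2m$ of its $2m+2$ vertices and has become a double edge.

\smallskip
\noindent{\bf Round 3.}
We now have $N+1$ disjoint double edges with colors $3,4$, coming from $N-2$ hexagons and three polygons. Each corner cancelled in Round 1 folded together two edges of $H$ with one common endpoint and distinct other endpoints, which is a homotopy equivalence. The other cancellations did not affect the $34$-edges. So $H$ has become a homotopy equivalent graph with two vertices.

Each $\{3,4\}$-cycle traces a closed walk in this graph, and the cancellations only removed backtracking from the walks of our $N+1$ cycles. Hence the differences of the pairs of $34$-edges joined by the double edges are the classes in Lemma~\ref{lem:indep}. They are independent, so the double edges form a forest, and we cancel them all.

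\smallskip
The resulting crystallization of $S_{d,r}$ has
\[
6rN+12n-2\bigl((2N+1)+6m+(N+1)\bigr)=6(r-1)N+8=6\chi(S_{d,r})-10
\]
vertices. By \eqref{eq:DS} it has $f_1=10$, so it is simple. \qed

\medskip
For $d=r=4$ the construction starts from a gem with $204$ vertices and cancels $35$ dipoles. It ends with a $134$-vertex simple crystallization of the K3 surface.

\section{Simple crystallizations of families of homeomorphic but not PL-homeomorphic 4-manifolds}

\begin{cor}\label{cor:exotic}
\begin{enumerate}[{\rm(a)}]
\item For every $s$ and all sufficiently large $k$, there are $s$ pairwise non-PL-homeomorphic manifolds which are homeomorphic to $3\,\CP\,\#\,(19+k)\,\CPb$ and have simple crystallizations.
\item The number $k_0$ in Theorem~\ref{thm:blowup} cannot be bounded in terms of the homeomorphism type of $\MM$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\MM_j$ be obtained from K3 by knot surgery with the $(2,2j+1)$ torus knot. By Fintushel and Stern \cite{FS}, $\MM_j$ is homeomorphic to K3, and its Seiberg--Witten invariant is given by the Alexander polynomial of the knot. So it has $2j+1$ basic classes. By the blow-up formula \cite[Section~2.4]{GS}, $\MM_j\,\#\,k\,\CPb$ has $2^k(2j+1)$ basic classes.

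For fixed $k\geq1$ these manifolds are therefore pairwise non-PL-homeomorphic. By Freedman's theorem they are homeomorphic to $3\,\CP\,\#\,(19+k)\,\CPb$. Applying Theorem~\ref{thm:blowup} to $\MM_1,\dots,\MM_s$ gives (a). For fixed $k$, only finitely many of them have a crystallization with $6(22+k)+2$ vertices, which gives (b).
\end{proof}

\begin{cor}
The hypersurfaces $S_d$, $d\geq5$, have simple crystallizations and are not of standard type. In particular, $S_6$ and $4\,K3\,\#\,9\,(S^2\times S^2)$ are homeomorphic but not PL-homeomorphic spin manifolds, both with simple crystallizations on $638$ vertices.
\end{cor}

\begin{proof}
For $d\geq5$, $S_d$ is a minimal surface of general type. It thus has no summand $\CPb$, and it is not a connected sum of two manifolds with $\beta_2^+>0$ \cite{GS}. If it were of standard type it would have a single summand, which is impossible because $\beta_2(S_d)\geq53$. The intersection form of $S_6$ is even, of rank $106$ and signature $-64$, so Freedman's theorem gives the homeomorphism.
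\end{proof}

Finally, combining Theorems~\ref{thm:blowup} and \ref{thm:hyp} with the results of \cite{CCG} quoted in the introduction determines two PL invariants.

\begin{cor}
The gem-complexity equals $3\beta_2$ and the regular genus equals $2\beta_2$ for every $S_{d,r}$, and for every closed oriented simply connected PL $4$-manifold after sufficiently many blow-ups. For $S_d$ these values are $3(d^3-4d^2+6d-2)$ and $2(d^3-4d^2+6d-2)$.
\end{cor}

\end{document}
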